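\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\relcat}{relcat}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\mathfrak i}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{A Hess theorem for sectional category in rational homotopy theory}
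\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rational sectional category of any map between simply connected spaces of finite type exceeds its module sectional category by at most one. For maps with a homotopy retraction we prove an exact, pointed version, which contains Hess's theorem on Lusternik--Schnirelmann category. We deduce product formulas for rational topological complexity. The pointed and unpointed invariants can differ, and this gives a seven-dimensional counterexample to the conjecture of Doeraene and El Haouari.
\end{abstract}

\section{Introduction}

This paper compares two measures of how far a fibration is from having a section, one nonlinear and one linear. Rationally, they turn out never to differ by more than one.

A simply connected rational space is described by an $L_\infty$ algebra, and its loop space homology by the enveloping $A_\infty$ algebra. Moreno-Fern\'andez \cite{Mor} recovers the first from the primitives of the second. Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} show that the associative structure alone determines the homotopy type. We study the corresponding question for fibrations. Finding a section is a Maurer--Cartan problem. Its linearization involves only modules over the envelope or, dually, over the cochain algebra of the base. How much is lost by linearizing?

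Let $p:E\to X$ be a fibration, and let $J^n(p)\to X$ be the fibrewise join of $n+1$ copies of $p$. The \emph{sectional category} $\secat(p)$ is the least $n$ for which $J^n(p)\to X$ has a section \cite{Sch}. For $*\to X$ it is the category $\cat X$, and for the diagonal $X\to X^r$ it is the topological complexity $\TC_r(X)$. Write $\secat_0(p)=\secat(p_\Q)$. The \emph{module sectional category} $\Msecat(p)$ of \cite{FGKV} is the least $n$ for which $A_{PL}(X)\to A_{PL}(J^n(p))$ has a retraction in the derived category of $A_{PL}(X)$-modules. Our main result is the following.

\begin{thm}\label{A}
For every map $p$ between simply connected spaces of finite rational type,
\[
\Msecat(p)\le \secat_0(p)\le \Msecat(p)+1 .
\]
\end{thm}

For $*\to X$ the two invariants are equal. This is Hess's theorem \cite{Hes}, which is the key to the rational Ganea conjecture and to the additivity of rational category \cite{FHL}. Equality fails for even spherical fibrations (Stanley \cite{Sta}; see Remark \ref{sharp}), so Theorem \ref{A} is sharp. To our knowledge, no bound on the difference was known for general maps.

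An exact statement requires base points. Let $\secat^*(p)$ be the least $n$ for which $J^n(p)\to X$ has a section $s$ such that $sp$ is homotopic over $X$ to the inclusion $E\to J^n(p)$ of the first copy. Its linear analogue $\Msecat^*(p)$ is defined in Section \ref{background}.

\begin{thm}\label{B}
If moreover $p$ has a homotopy retraction, then $\secat_0^*(p)=\Msecat^*(p)$.
\end{thm}

For $*\to X$ the base point condition is automatic, and we recover Hess's theorem. Maps with a retraction include the diagonals, whose module invariants $\MTC_r$ go back to Jessup, Murillo and Parent \cite{JMP}.

\begin{thm}\label{C}
Let $X$ and $Y$ be simply connected of finite rational type, and let $r\ge2$. Then
\[
\TC_r(X_\Q)\le \MTC_r(X)+1,\qquad
\TC_r(X_\Q\times Y_\Q)\ge \TC_r(X_\Q)+\TC_r(Y_\Q)-2 .
\]
If the rational cohomology of $X$ and $Y$ vanishes above degree $d$, and $2r>d+1$, then
\[
\TC_r(X_\Q)=\MTC_r(X),\qquad
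\TC_r(X_\Q\times Y_\Q)=\TC_r(X_\Q)+\TC_r(Y_\Q).
\]
\end{thm}

Dropping the words ``over $X$'' from the definition of $\secat^*$ gives the relative category $\relcat$ of Doeraene and El Haouari \cite{DE1}. They conjectured that $\relcat=\secat$ for every map with a homotopy retraction \cite{DE2}. This generalizes the conjecture of Iwase and Sakai on monoidal topological complexity \cite{IS}. The base point condition of Theorem \ref{B} suggests where to look for a counterexample.

\begin{thm}\label{DEH}
There is a map $\sigma:S^5\to \CP^2\vee(S^5\times S^2)$ with a homotopy retraction such that $\secat(\sigma)=2$ and $\relcat(\sigma)=3$. The same holds after rationalization.
\end{thm}

We do not prove that $\TC_2(X_\Q)=\MTC_2(X)$ for all $X$, and we do not settle the Iwase--Sakai conjecture itself.

Besides \cite{Hes}, the closest earlier work is Carrasquel-Vera's description of $\secat_0$ by powers of an ideal, for maps with a retraction \cite{Car}. Lemma \ref{powers} is a linear form of that description. We also recall an announcement, associated with Parent, of an unpointed Hess theorem for such maps. We know of no published proof and do not use it.

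The idea of the proof is as follows. Modulo the $n$th power of a suitable ideal, the join is a fibrewise wedge of spheres. Its homotopy Lie algebra is then free, so bracket length defines a contracting vector field. A module retraction transports this field to the whole base, and its zero is the section. The argument grew out of Hess's proof, as presented in \cite[\S29]{FHT}. Module retractions are used to remove obstructions in a similar spirit in \cite{CPRW,MSZ}. The filtration estimate of Lemma \ref{square} was suggested by Burklund's work on Moore spectra \cite{Bur}.

\subsection{Background and notation}\label{background}

The source and target of $p$ are always simply connected of finite rational type. A CDGA is a non-negatively graded commutative cochain algebra over $\Q$. We write $A^+$ for its part of positive degree, and $D(A)$ for the derived category of its dg modules. Our reference for Sullivan models is \cite{FHT}.

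Let $A$ be a CDGA with $A^0=\Q$. We consider $A$-algebras with a decomposition
\begin{equation}\label{split}
B=A\oplus\bar B,\qquad \bar B=A\otimes Y,\qquad d|_{\bar B}=v+\bar d,
\end{equation}
where $v:\bar B\to A$ and $\bar d:\bar B\to \bar B$. Here $Y$ is of finite type and lies in positive degrees, and $(\bar B,\bar d)\cong B/A$ is semifree on $Y$. A minimal relative Sullivan model of $p$ has this form. The desuspension $\ii$ of $B/A$ is the homotopy fibre of $A\to B$, and $v$ gives the map $\ii\to A$. Its $m$th tensor power over $A$ is denoted by $v^m:\ii^{\otimes m}\to A$.

For $T\subseteq[n]=\{0,\dots,n\}$, let $\Omega_T$ consist of the polynomial forms on $\Delta^n$ that vanish on the facet $t_i=0$ for each $i\in T$. Put
\[
B_n=\bigoplus_{T\subseteq[n]}\Omega_T\otimes\bar B^{\otimes_A T}\ \subseteq\ A_{PL}(\Delta^n)\otimes B^{\otimes_A(n+1)} .
\]
This is the sub-CDGA of forms whose restriction to the facet $t_i=0$ does not involve the $i$th tensor factor, for every $i$. In other words, it is the Thom--Whitney homotopy limit of the punctured cube $T\mapsto B^{\otimes_A T}$. Evaluation at the vertex $0$ gives a map $B_n\to B$.

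Suppose $A\to B$ models $p$. The join $J^n(p)$ is the homotopy colimit of the fibre powers of $p$. By the Eilenberg--Moore theorem, $A\to B_n\to B$ therefore models $E\to J^n(p)\to X$. Hence $\secat_0(p)\le n$ if and only if a relative Sullivan model of $A\to B_n$ has a CDGA retraction onto $A$.

The homotopy fibre of $A\to B_n$ is the total fibre of the cube, namely $\ii^{\otimes(n+1)}$. It maps to $A$ by $v^{n+1}$, and to the fibre $\ii$ of $A\to B$ by $1\otimes v^n$. Thus
\[
\Msecat(p)=\inf\{n : v^{n+1}=0\text{ in }D(A)\}.
\]
We define
\[
\Msecat^*(p)=\inf\{n : 1\otimes v^n:\ii^{\otimes(n+1)}\to\ii\text{ is zero in }D(A)\}.
\]
Clearly $\Msecat\le\Msecat^*\le\Msecat+1$.

Call a map $f:N'\to N$ in $D(A)$ \emph{$B$-null} if $B\otimes_Af=0$. Its composite with $N\to B\otimes_AN$ is then zero, so $f$ lifts to $\ii\otimes_AN$. Iterating gives the usual ghost lemma.

\begin{lemma}\label{ghost}
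A composite of $m$ $B$-null maps with target $N$ factors through $v^m\otimes 1:\ii^{\otimes m}\otimes_AN\to N$.
\end{lemma}

Finally, we use the perturbation lemma in the following form. Let $(i,q,K)$ be a contraction of dg $A$-modules, with $iq-1=dK+Kd$ and the usual side conditions. Let $d+v$ be another differential on the larger module, with $v$ linear over $A$ and $Kv$ nilpotent. Then $i'=\sum_{j\ge0}(Kv)^ji$ is a homotopy equivalence for the differentials $d+qvi'$ and $d+v$.

\section{Sections of a join as zeros of a derivation}

Theorems \ref{A} and \ref{B} both follow from one algebraic statement, applied with $I=A$ and with $I=\fa$ respectively.

\begin{theorem}\label{main}
Let $A$ be a CDGA with $A^0=\Q$ and $H^1(A)=0$, and let $B$ be as in \eqref{split}. Let $\fa\subseteq I$ be dg ideals of $A$ such that $\fa\subseteq A^+$, $v(\bar B)\subseteq\fa$, and $I\oplus\bar B$ is an ideal of $B$. Write $\varepsilon$ for the composite $B_n\to B\to A/I$.

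Suppose that $n\ge1$ and that the inclusion $\fa^nI\to I$ is zero in $D(A)$. Then a relative Sullivan model $R$ of $A\to B_n$ has a CDGA retraction $\alpha:R\to A$ whose reduction modulo $I$ is $R\to B_n\xrightarrow{\varepsilon}A/I$.
\end{theorem}

We keep these hypotheses throughout the section. The proof relies on two lemmas, for which we need some notation.

Call a dg $A$-module $N$ \emph{augmented} if it contains $A$ as a dg submodule, $N/A$ is semifree, and a graded complement $N'$ to $A$ is given with $dN'\subseteq I\oplus N'$. Put
\[
\K(N)=I\oplus N',\qquad \widetilde N=N/\fa^n\K(N),\qquad \widetilde\K(N)=\K(N)/\fa^n\K(N).
\]
The last two modules are extensions of $(A/\fa^n)\otimes_A(N/A)$, by $A/\fa^nI$ and by $I/\fa^nI$ respectively. Consequently, a quasi-isomorphism of augmented modules that is the identity on $A$ and preserves $\K$ induces quasi-isomorphisms on $\widetilde N$ and on $\widetilde\K(N)$.

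The module $B_n$ is augmented, with complement the kernel of the graded map $B_n\to B\to A$. Here $\K(B_n)=\ker\varepsilon$, so $\widetilde B_n$ is a CDGA.

\begin{lemma}\label{square}
There are an augmented module $P=A\oplus M$, with $M$ generated in degrees at least $3$ and of finite type over $A$, and a homotopy equivalence $i':P\to B_n$ that is the identity on $A$ and preserves $\K$, such that:
\begin{enumerate}
\item[(i)] $\widetilde P=A/\fa^nI\oplus M/\fa^nM$ as dg modules;
\item[(ii)] if $\widetilde P$ is made a CDGA by declaring $M\cdot M=0$, then $\widetilde P\to\widetilde B_n$ is a CDGA quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the differential of $B_n$ as $d_\Omega+\bar d+v$. Here $d_\Omega$ differentiates forms, $\bar d$ is the differential of the tensor powers of $B/A$, and $v$ removes one element from $T$, producing a coefficient in $\fa$.

The cohomology of $\Omega_T$ is $\Q$ in degree $0$ for $T=\emptyset$, it is $\Q$ in degree $n$ for $T=[n]$, and it vanishes otherwise. Contract each $\Omega_T$ onto its cohomology, and tensor with the identity of $\bar B^{\otimes_AT}$. We obtain an $A$-linear contraction $(i,q,K)$ of $(B_n,d_\Omega+\bar d)$ onto
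\[
P=A\oplus M,\qquad M=H^n(\Omega_{[n]})\otimes\bar B^{\otimes_A(n+1)} .
\]
The generators of $M$ have degree at least $2n+1$. Since $v$ lowers $|T|$, the perturbation lemma applies and gives $i'$. The new term $qvi'$ of the differential takes $M$ into $A$, and only after $n+1$ applications of $v$. Its values therefore lie in $\fa^{n+1}\subseteq\fa^nI$. This proves (i).

Let $B_n^{(j)}$ be the part of $B_n$ of form degree $j$. The homotopy $K$ lowers form degree by one, so
\[
i'(M)\subseteq\sum_{j=0}^n\fa^{\,n-j}B_n^{(j)}\subseteq\K(B_n).
\]
The second inclusion holds because $n\ge1$, $\fa\subseteq I$, and $B_n^{(j)}\subseteq\ker\varepsilon$ for $j\ge1$. There are no forms of degree greater than $n$. Hence
\[
i'(M)\cdot i'(M)\subseteq\sum_{j=0}^n\fa^{\,2n-j}B_n^{(j)}\subseteq\fa^n\K(B_n).
\]
Thus $\widetilde P\to\widetilde B_n$ is multiplicative. It is a quasi-isomorphism by the observation preceding the lemma.
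\end{proof}

We now choose $R$. Since $B_n\to\widetilde B_n$ is surjective, the projection $B_n\times_{\widetilde B_n}\widetilde P\to B_n$ is a quasi-isomorphism. Let $R=A\otimes\Lambda Z$ be a minimal relative Sullivan model of this pullback. By Lemma \ref{square}, $Z$ is of finite type and lies in degrees at least $3$. As $H^1(A)=0$, the usual construction gives
\[
dZ^k\subseteq R_{<k}:=A\otimes\Lambda Z^{<k}.
\]
After subtracting an element of $A$ from each generator, we may assume that $Z$ maps into $\ker\varepsilon$. Then $R$ and each $R_{<k}$ are augmented, with $\K(R)=I\oplus(A\otimes\Lambda^+Z)$.

We have a CDGA map $\varphi:R\to\widetilde P$ that fits into a strictly commutative square with $R\to B_n$. By the two-out-of-three property, it induces a quasi-isomorphism of $R$-modules
\[
\widetilde\varphi:\widetilde\K(R)\to\widetilde\K(P).
\]

\begin{lemma}\label{euler}
There is an $A$-linear derivation $\theta:R\to\widetilde\K(R)$ of degree zero, commuting with $d$, such that for every $k$ and every $z\in Z^k$,
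\[
\theta(z)=\lambda(z)+\theta'(z),\qquad \lambda\in GL(Z^k),\quad\theta'(z)\in\widetilde\K(R_{<k}).
\]
\end{lemma}

\begin{proof}
Let $e:\widetilde P\to\widetilde\K(P)$ be zero on $A/\fa^nI$ and the identity on $M/\fa^nM$. By Lemma \ref{square}, it is a derivation that commutes with $d$. The functor $\Der_A(R,-)$ preserves quasi-isomorphisms, because $R$ is a relative Sullivan algebra. So there is a cocycle $\theta\in\Der_A(R,\widetilde\K(R))$ such that $\widetilde\varphi\theta$ is cohomologous to $e\varphi$. Since $A^0=\Q$, it has the stated form for some linear endomorphism $\lambda$ of $Z^k$.

To see that $\lambda$ is invertible, reduce modulo $A^+$. The modules $R$, $B_n$ and $P$ are semifree, and $\fa\subseteq A^+$. Hence $\varphi$ reduces to a quasi-isomorphism
\[
\Lambda Z\to\Q\oplus(\Q\otimes_AM).
\]
The derivation $\theta$ reduces to a derivation of $\Lambda Z$ with linear part $\lambda$. Like $e$, it acts as the identity on cohomology in positive degrees. Consider the equivariant exact sequence
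\[
H^k(\Lambda Z)\longrightarrow Z^k\xrightarrow{\ d\ }H^{k+1}(\Lambda Z^{<k}).
\]
The only eigenvalue on the left is $1$. The eigenvalues on the right are nonempty sums of eigenvalues of $\lambda$ on $Z^{<k}$. By induction on $k$, every eigenvalue of $\lambda$ is a positive integer.
\end{proof}

The eigenvalues of $\lambda$ are the bracket lengths in the free homotopy Lie algebra of the fibre of the join. We now solve the equation ``$\theta=0$ after applying the module retraction''.

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, the projection $\pi:I\to I/\fa^nI$ is a split monomorphism in $D(A)$. Choose a semifree model $N$ of a complementary summand. This gives a map $\rho:N\to I/\fa^nI$ of dg $A$-modules such that
\[
(\pi,\rho):I\oplus N\longrightarrow I/\fa^nI
\]
is a surjective quasi-isomorphism.

By induction on $k$, we construct a CDGA map $\alpha:R_{<k}\to A$ and a map $\chi:R_{<k}\to N$ with the following properties.
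\begin{enumerate}
\item[(a)] The map $\alpha$ is the identity on $A$, and $\alpha(Z^{<k})\subseteq I$. It therefore induces a chain map $\widetilde\alpha:\widetilde\K(R_{<k})\to I/\fa^nI$.
\item[(b)] The map $\chi$ is an $A$-linear derivation along $\alpha$, of degree zero, commuting with $d$.
\item[(c)] $\widetilde\alpha\theta=\rho\chi$ on $R_{<k}$.
\end{enumerate}
We start with $\alpha=\mathrm{id}_A$ and $\chi=0$.

Let $z$ run through a basis of $Z^k$. Both $dz$ and $d\lambda z$ lie in $\K(R_{<k})$. Applying $\widetilde\alpha$ to the identity $\theta(dz)=d\lambda z+d\theta'(z)$ and using (c) gives
\[
\rho\chi(dz)=\pi\alpha(d\lambda z)+d\,\widetilde\alpha\theta'(z).
\]
So the cocycle $(\alpha(d\lambda z),-\chi(dz))$ of $I\oplus N$ maps to the coboundary of $-\widetilde\alpha\theta'(z)$. Because $(\pi,\rho)$ is a surjective quasi-isomorphism, there are $a_z\in I$ and $c_z\in N$ with
\[
da_z=\alpha(d\lambda z),\qquad dc_z=\chi(dz),\qquad \pi(a_z)-\rho(c_z)=-\widetilde\alpha\theta'(z).
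\]
The elements $\lambda z$ also form a basis of $Z^k$, so we may define
\[
\alpha(\lambda z)=a_z,\qquad\chi(z)=c_z .
\]
The first two equations say that the extended maps commute with $d$. The third says that $\widetilde\alpha\theta(z)=\rho\chi(z)$. Both sides of (c) are derivations along $\alpha$, so (c) holds on $R_{<k+1}$.

This completes the induction. The resulting map $\alpha:R\to A$ is the required retraction, since both $\alpha$ modulo $I$ and $\varepsilon$ vanish on $Z$.
\end{proof}

\section{Comparison with module sectional category}

To apply Theorem \ref{main}, we need a model in which the coefficients of $v$ lie in an ideal whose successive powers are linked by $B$-null maps.

\subsection{Arbitrary maps}

Let $A$ be the minimal model of $X$, and let $B$ be a model of $p$ as in \eqref{split}. Put
\[
S=\Sym_A(B)/(1_B-1).
\]
This CDGA comes with an $A$-linear chain map $j:B\to S$ satisfying $j(1)=1$. As a graded algebra, $S=A\otimes\Lambda(jY)$. Let
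\[
\D=A\otimes\Lambda(jY\oplus\delta jY)
\]
be its de Rham algebra relative to $A$. Here $\delta$ is the $A$-linear de Rham differential, $d$ is extended by the rule $d\delta=-\delta d$, and the total differential is $d+\delta$. Let $\fa\subseteq\D$ be the dg ideal generated by $\delta jY$.

The algebra $\D$ is also freely generated over $A$ by $jY$ and $(d+\delta)jY$. Hence $A\to\D$ is a quasi-isomorphism. Note also that $\D^0=\Q$.

\begin{lemma}\label{derham}
For every $k\ge0$, the inclusion $\fa^{k+1}\to\fa^k$ is $B$-null.
\end{lemma}

\begin{proof}
In $B\otimes_AS$, put $u(b)=1\otimes j(b)-b\otimes1$. The map $u$ is an $A$-linear chain map that vanishes on $A$. It identifies $B\otimes_AS$ with the symmetric algebra over $B$ on the dg module $B\otimes_A(B/A)$.

Consequently $B\otimes_A\D$ is graded by word length in the generators $u(y)$ and $\delta u(y)$, and both $d$ and $\delta$ preserve this length. Let $\kappa$ be the $B$-linear derivation of degree $-1$ defined by $\kappa(u(y))=0$ and $\kappa(\delta u(y))=u(y)$. On generators one checks that $[d,\kappa]=0$, and that $[\delta,\kappa]$ is multiplication by the length.

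The length is positive on $B\otimes_A\fa^{k+1}$, and $\kappa$ maps this module into $B\otimes_A\fa^k$. Dividing $\kappa$ by the length gives a $B$-linear null-homotopy of the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A CDGA retraction is a module retraction, which gives the first inequality.

Suppose $\Msecat(p)=n-1$, so that $v^n=0$. By Lemmas \ref{ghost} and \ref{derham}, the inclusion $\fa^n\to\D$ is zero in $D(A)$. It is then zero in $D(\D)$, since restriction along $A\to\D$ is an equivalence of derived categories.

The map $\D\to\D\otimes_AB$ is another model of $p$. For $b\in B$, put $\widehat b=1\otimes b-j(b)\otimes1$. As a complement to $\D$ in $\D\otimes_AB$, take the $\D$-span of the elements $\widehat y$ with $y\in Y$. The differential of $\widehat b$ is
\[
\widehat{db}-\delta j(b)\otimes1 .
\]
So for this complement, the component $v$ of the differential takes its values in $\fa$. Theorem \ref{main} applies over $\D$, with $I=\D$, and gives $\secat_0(p)\le n$.
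\end{proof}

\begin{remark}\label{sharp}
The fibration $\CP^\infty\to\mathbb HP^\infty$ is modeled by the free extension $\Q[x^2]\subset\Q[x]$, so its module sectional category is $0$. It has no rational section, because it is not surjective on $\pi_4\otimes\Q$. Thus the upper bound in Theorem \ref{A} is attained, as observed in \cite{Sta}.
\end{remark}

\subsection{Maps with a homotopy retraction}

Suppose that $p$ has a homotopy retraction $X\to E$. The homotopy fibre of the retraction is simply connected. Let $C$ be the minimal model of $E$, and let $A=C\otimes\Lambda W$ be a minimal relative model of the retraction, with $W=W^{\ge2}$.

The map $p$ has a model $A\to C$ that restricts to the identity on $C$. After changing generators we may assume that it kills $W$. Its kernel is then the dg ideal $I$ generated by $W$.

\begin{lemma}\label{powers}
The map $A\to C$ has a relative Sullivan model $B=A\otimes\Lambda\overline W$, with $\overline W$ mapping to zero in $C$, for which every inclusion $I^{k+1}\to I^k$ is $B$-null.
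\end{lemma}

\begin{proof}
Let $\overline W$ be a copy of $W$ with $|\bar w|=|w|-1$. By the \emph{length} of a monomial we mean its word length in $W\oplus\overline W$. Let $\kappa$ be the $C$-linear derivation with $\kappa(w)=\bar w$ and $\kappa(\bar w)=0$. Write $d_0w\in C\otimes W$ for the linear part of $dw$.

By induction on the generators, we define $d\bar w$ together with a map of dg $C$-algebras
\[
\Phi:A\to A_{PL}(\Delta^1)\otimes B,\qquad \Phi(w)=w(t)+dt\,\bar w,
\]
such that $w(0)=0$, $w(1)=w$ and $w(t)\in\Q[t]\otimes IB$.

Suppose $\Phi(dw)=f(t)+dt\,g(t)$ is already defined. It is a cocycle, so $f'=dg$. Moreover $f(0)=0$ and $f(1)=dw$. Set
\[
d\bar w=w-\int_0^1g,\qquad w(t)=t\,d\bar w+\int_0^tg .
\]
Then $d^2\bar w=0$ and $d\Phi(w)=\Phi(dw)$. Since $dt^2=0$, the induction hypothesis shows that $g(t)-\kappa(d_0w)$ has coefficients in $IB$, of length at least $2$. It follows that $w(t)\in\Q[t]\otimes IB$, which continues the induction. It also follows that
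\[
d\bar w=w-\kappa(d_0w)+(\text{terms in $IB$ of length at least }2).
\]

We can therefore write the differential of $B$ as $d_0+d_1$. Here $d_0$ preserves length, while $d_1$ raises length and maps $I^kB$ into $I^{k+1}B$. The commutator $[d_0,\kappa]$ is multiplication by the length.

On the dg ideal $B'$ of elements of positive length, let $h_0$ be $\kappa$ divided by the length. Then $h_0(I^{k+1}B)\subseteq I^kB$, and
\[
[d,h_0]=1+\nu,\qquad \nu=[d_1,h_0].
\]
The operator $\nu$ commutes with $d$ and preserves each $I^kB\cap B'$. It preserves degree and raises length, so it is locally nilpotent. Hence $h=h_0(1+\nu)^{-1}$ is a $C$-linear contraction of $B'$, and $h(I^{k+1}B)\subseteq I^kB$.

It follows that $B\to C$ and $C\to B$ are quasi-isomorphisms, and that $I^{k+1}B\to I^kB$ is zero in $D(C)$. This map is then zero in $D(B)$. Since $I^kB=B\otimes_AI^k$, the lemma follows.
\end{proof}

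\begin{proof}[Proof of Theorem \ref{B}]
Suppose $\secat_0^*(p)\le n$. Then $A\to B_n$ is split in $D(A)$, and $B_n\to B$ factors through $A\to B$.

The first fact makes the connecting map $B_n[-1]\to\ii^{\otimes(n+1)}$ a split epimorphism. Its composite with $1\otimes v^n$ is
\[
B_n[-1]\to B[-1]\to\ii,
\]
which is zero by the second fact. Hence $1\otimes v^n=0$, that is, $\Msecat^*(p)\le n$.

Conversely, suppose $1\otimes v^n=0$. If $n=0$, then $\ii\simeq0$ and $p$ is a rational equivalence, so assume $n\ge1$. Take $B$ as in Lemma \ref{powers}, with $\bar B=A\otimes\Lambda^+\overline W$.

The inclusion $I^{n+1}\to I$ is a composite of $n$ $B$-null maps, and $I\simeq\ii$. By Lemma \ref{ghost}, it is zero in $D(A)$. Moreover, $I\oplus\bar B$ is the kernel of $B\to C$, so $v(\bar B)\subseteq I$. Thus Theorem \ref{main} applies with $\fa=I$.

It gives a retraction $\alpha$ for which the two maps
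\[
R\xrightarrow{\ \alpha\ }A\to B\qquad\text{and}\qquad R\to B_n\to B
\]
agree after composition with the quasi-isomorphism $B\to C$. They are therefore homotopic relative to $A$, and so $\secat_0^*(p)\le n$.
\end{proof}

\begin{corollary}\label{range}
Suppose $p$ has a homotopy retraction and $n=\Msecat(p)$ is finite. Assume that $H^*(E;\Q)$ vanishes above degree $d$, and that the reduced rational homology of the fibre of $p$ vanishes below degree $c$. If
\[
(n+1)(c+1)>d+1,
\]
then $\secat_0(p)=\secat_0^*(p)=n$. In particular, taking $E=*$ gives Hess's theorem.
\end{corollary}

\begin{proof}
Since $v^{n+1}=0$, the map $1\otimes v^n:\ii^{\otimes(n+1)}\to\ii$ factors through $B[-1]$. Its source has a semifree model generated in degrees at least $(n+1)(c+1)$. The cohomology of $B[-1]$ vanishes above degree $d+1$. So the map is zero, and Theorem \ref{B} applies.
\end{proof}

\section{Applications and a counterexample}

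\subsection{Products and topological complexity}

The linear invariant is additive, by the duality argument used for category in \cite{FHL}. We include the proof.

\begin{proposition}\label{additive}
$\Msecat(p_1\times p_2)=\Msecat(p_1)+\Msecat(p_2)$.
\end{proposition}

\begin{proof}
The classical product inequality gives a map
\[
J^a(p_1)\times J^b(p_2)\to J^{a+b}(p_1\times p_2)
\]
over the base. Tensoring module retractions then proves the inequality $\le$.

For the converse, use models $A_i\to B_i$ of finite type, and suppose $v_1^a\ne0$ and $v_2^b\ne0$. For a CDGA $A$ of finite type, $A$ is the linear dual of $A^\vee$. Hence a map $N\to A$ in $D(A)$ is nonzero exactly when the induced functional
\begin{equation}\label{dual}
H^0(N\otimes^{\mathbb L}_AA^\vee)\to\Q
\end{equation}
is nonzero. By the K\"unneth theorem, the external product of $v_1^a$ and $v_2^b$ is therefore nonzero in $D(A_1\otimes A_2)$.

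Each of the maps $\ii_1\otimes A_2\to A_1\otimes A_2$ and $A_1\otimes\ii_2\to A_1\otimes A_2$ vanishes on composition with the map to $B_1\otimes B_2$. So each factors through the map $v$ of $p_1\times p_2$. The external product thus factors through $v^{a+b}$, and $v^{a+b}\ne0$.
\end{proof}

Combining this with Theorem \ref{A}, we find that the error does not accumulate in products.

\begin{corollary}\label{products}
For any maps $p_1,\dots,p_k$,
\[
\sum_i\Msecat(p_i)\le\secat_0(p_1\times\dots\times p_k)\le1+\sum_i\Msecat(p_i).
\]
In particular, $\Msecat(p)=\lim_{k\to\infty}\secat_0(p^{\times k})/k$.
\end{corollary}

\begin{remark}
Suppose $X$ satisfies rational Poincar\'e duality. Then $A^\vee$ is a shift of $A$ in $D(A)$. By \eqref{dual}, $\Msecat(p)$ is the least $n$ for which the top cohomology class of $X$ has nonzero image in $H^*(J^n(p);\Q)$. This is the theorem of \cite{CKV}. Over a simply connected closed manifold, Theorem \ref{A} therefore determines $\secat_0(p)$ to within one from a single cohomology class.
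\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
The two inequalities follow from Theorem \ref{A} and Proposition \ref{additive}.

For the equalities, we may assume that $X$ has a nonzero class $x$ of positive degree. Let $x_i\in H^*(X^r;\Q)$ be its pullback along the $i$th projection. Each class $x_i-x_1$ vanishes on the diagonal, so it lies in the image of $H(v)$. The product $\prod_{i=2}^r(x_i-x_1)$ is nonzero, and hence $\MTC_r(X)\ge r-1$.

The diagonal has a retraction, and its fibre is connected. Since $2r>d+1$, Corollary \ref{range} applies with $c=1$ and gives $\TC_r(X_\Q)=\MTC_r(X)$. The same holds for $Y$. Proposition \ref{additive} now gives
\[
\TC_r(X_\Q\times Y_\Q)\ge\TC_r(X_\Q)+\TC_r(Y_\Q),
\]
and the reverse inequality is the classical one.
\end{proof}

\subsection{The conjecture of Doeraene and El Haouari}

Put $X=\CP^2\vee(S^5\times S^2)$. Let $\eta:S^5\to\CP^2$ be the Hopf map, and let $\iota_5$ and $\iota_2$ be the inclusions of the two spheres. Define
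\[
\sigma=\iota_5-\eta:S^5\to X .
\]
Collapsing $\CP^2$ and projecting onto $S^5$ gives a homotopy retraction of $\sigma$.

Attaching a cell along $\sigma$ identifies $\iota_5$ with $\eta$. So the cofibre of $\sigma$ is
\[
V\simeq(\CP^2\vee S^2)\cup_{[\eta,\iota_2]}e^7 .
\]
This is the space of Lemaire and Sigrist \cite{LS}, whose rational category is $3$. We recall why its category exceeds $2$.

\begin{lemma}\label{LS}
$\cat V\ge\cat V_\Q\ge3$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the generators of $H^2(V)$ coming from $\CP^2$ and $S^2$. Let $T$ be the $4$-skeleton of $\CP^\infty\times\CP^\infty$, with model $\Q[x,y]/(x,y)^3$.

Suppose $\cat V_\Q\le2$. By the F\'elix--Halperin theorem \cite[\S29]{FHT}, the minimal model of $V$ is a homotopy retract of its quotient by words of length at least $3$. Hence $(x,y):V\to\CP^\infty\times\CP^\infty$ lifts rationally to $T$. The inclusion of $T$ is $5$-connected, so the lift restricts to the standard inclusion on $\CP^2\vee S^2$. Thus $[\eta,\iota_2]=0$ in $\pi_6(T)\otimes\Q$.

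On the other hand, the minimal model of $T$ has generators $z_1,z_2,s$ with
\[
dz_1=x^3,\qquad dz_2=x^2y,\qquad ds=yz_1-xz_2 .
\]
We have $z_1(\eta)\ne0$, $y(\iota_2)\ne0$ and $x(\iota_2)=0$. So $s$ is nonzero on $[\eta,\iota_2]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DEH}]
We have $\secat(\sigma)\le\cat X=2$. Equality holds because $\sigma^*x=0$ and $x^2\ne0$. In general $\relcat\le\secat+1$ \cite{DE1}, so it remains to exclude $\relcat(\sigma)\le2$.

Suppose that $s:X\to J^2(\sigma)$ is a homotopy section such that $s\sigma$ is homotopic to the inclusion of the first copy of $S^5$. Let $q:X\to V$ be the quotient map. Let $g:G\to V$ be the second Ganea fibration, that is, $G=J^2(*\to V)$.

A null-homotopy of $q\sigma$ induces a map $J^2(\sigma)\to G$ covering $q$. It carries the first copy of $S^5$ into the contractible path space. Its composite with $s$ is thus null-homotopic on $\sigma$, and so extends to a map $t:V\to G$ with $gtq\simeq q$.

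Since $\sigma$ has a retraction, $q$ is surjective on homology. Hence $gt$ induces the identity on homology, and it is a homotopy equivalence. So $g$ has a homotopy section and $\cat V\le2$, contradicting Lemma \ref{LS}. The whole argument applies equally to $\sigma_\Q$.
\end{proof}

For this map, $\Msecat(\sigma)=2$, while $\Msecat^*(\sigma)=3$ by Theorem \ref{B}. In the notation of Corollary \ref{range} we have $n=2$, $c=1$ and $d=5$, so that $(n+1)(c+1)=d+1$. The strict inequality in that corollary therefore cannot be weakened.

The example is not a diagonal. For diagonals, the following linear statement remains open.

\begin{conjecture}
For every simply connected space $X$ of finite rational type and every $r\ge2$, the diagonal $\Delta:X\to X^r$ satisfies $\Msecat^*(\Delta)=\Msecat(\Delta)$.
\end{conjecture}

By Theorem \ref{B} and Proposition \ref{additive}, it would give the rational form of the Iwase--Sakai conjecture, and the equalities of Theorem \ref{C} for all $r$.

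\begin{thebibliography}{99}

\bibitem{Bur} R. Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, arXiv:1904.03585.

\bibitem{Car} J. G. Carrasquel-Vera, \emph{The rational sectional category of certain maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017).

\bibitem{CKV} J. G. Carrasquel-Vera, T. Kahl and L. Vandembroucq, \emph{Rational approximations of sectional category and Poincar\'e duality}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{DE1} J.-P. Doeraene and M. El Haouari, \emph{Up-to-one approximations of sectional category and topological complexity}, Topology Appl. 160 (2013).

\bibitem{DE2} J.-P. Doeraene and M. El Haouari, \emph{When does secat equal relcat?}, Bull. Belg. Math. Soc. Simon Stevin 20 (2013).

\bibitem{FHL} Y. F\'elix, S. Halperin and J.-M. Lemaire, \emph{The rational LS category of products and of Poincar\'e duality complexes}, Topology 37 (1998).

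\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FGKV} L. Fern\'andez Su\'arez, P. Ghienne, T. Kahl and L. Vandembroucq, \emph{Joins of DGA modules and sectional category}, Algebr. Geom. Topol. 6 (2006).

\bibitem{Hes} K. Hess, \emph{A proof of Ganea's conjecture for rational spaces}, Topology 30 (1991).

\bibitem{IS} N. Iwase and M. Sakai, \emph{Topological complexity is a fibrewise L-S category}, Topology Appl. 157 (2010); erratum, ibid. 159 (2012).

\bibitem{JMP} B. Jessup, A. Murillo and P.-E. Parent, \emph{Rational topological complexity}, Algebr. Geom. Topol. 12 (2012).

\bibitem{LS} J.-M. Lemaire and F. Sigrist, \emph{Sur les invariants d'homotopie rationnelle li\'es \`a la L.S. cat\'egorie}, Comment. Math. Helv. 56 (1981).

\bibitem{MSZ} A. Milivojevi\'c, J. Stelzig and L. Zoller, \emph{Formality is preserved under domination}, preprint, 2023.

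\bibitem{Mor} J. M. Moreno-Fern\'andez, \emph{The Milnor--Moore theorem for $L_\infty$ algebras in rational homotopy theory}, arXiv:1904.12530.

\bibitem{Sch} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. 55 (1966).

\bibitem{Sta} D. Stanley, \emph{The sectional category of spherical fibrations}, Proc. Amer. Math. Soc. 128 (2000).

\end{thebibliography}

\end{document}
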